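\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={160mm,240mm},centering]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}^M}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\res}{\mathit{res}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\prolim}{\text{``}\mathrm{lim}_n\text{''}\,}

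\title{A local proof of algebraization for thickened zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of L\"uders' theorem that zero-cycles on the thickenings of the special fibre of a smooth projective scheme over $k[[\pi]]$ or $W(k)$ lift to one-cycles. One congruence between logarithmic differentials takes the place of the moving lemmas, Lefschetz theorems and idelic approximation in the earlier proofs. The argument treats all dimensions at once and works over any henselian discrete valuation ring in which $2$ is invertible.
\end{abstract}

\maketitle

\section{Introduction}

Fix a henselian discrete valuation ring $A$ with uniformiser $\pi$, whose residue field $k$ has characteristic different from $2$. Let $X$ be a smooth separated $A$-scheme of finite type and of relative dimension $d$, and write $X_n$ for its reduction modulo $\pi^n$. We denote Kerz's improved Milnor K-sheaves \cite{Ke10} by $\K_*$. Cohomology is Zariski cohomology, and differential forms are absolute, i.e.\ taken over $\Z$.

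In view of Bloch's formula, the elements of $H^d(X_1,\K_{d,X_n})$ are called thickened zero-cycles. The subject of this article is the following algebraization theorem for them.

\begin{theorem}[Prop.~\ref{surj}, Cor.~\ref{cormain}]\label{main}
For every $n\geq 1$ the restriction map
$$\res_{X_n}\colon H^d(X,\K_{d,X})\to H^d(X_1,\K_{d,X_n})$$
is surjective. Hence, if $X$ is projective and $\K_{*,X}$ satisfies the Gersten conjecture, then $\CH_1(X)$ surjects onto each $H^d(X_1,\K_{d,X_n})$, and
$$\res\colon \CH_1(X)\to\prolim H^d(X_1,\K_{d,X_n})$$
is an epimorphism of pro-abelian groups.
\end{theorem}

This contains the main theorem of L\"uders' article \cite[Thm.~1.1]{Lu18}, in which either $A=k[[\pi]]$ with $k$ of characteristic $0$, or $A=W(k)$ with $k$ perfect of characteristic $>2$. That theorem gives the surjectivity half of a conjecture of Kerz, Esnault and Wittenberg (see Section~\ref{secopen}).

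We know of two earlier proofs, both due to L\"uders. The one in \cite{Lu18} is an induction on $n$, in which an exponential map reduces the problem to lifting classes in $H^d(X_1,\Omega^{d-1})$. For $d=2$, these classes are moved to sums of forms with simple poles by means of hypersurface sections of large degree. The general case is reduced to $d=2$ using Bertini theorems, Gysin maps, a vanishing theorem of Kodaira type and a Lefschetz theorem. The proof in \cite{Lu17} follows the idelic method of Kato and Saito \cite{KaS86}. It shows that $H^{d+1}$ of the relative Milnor K-sheaf vanishes, by a descending induction over Parshin chains. This rests on weak approximation and on a continuity lemma for boundary maps, which needs an induction of its own. For excellent $A$, the idelic method also covers residue characteristic $2$ and the sheaves $\K_{d+j}$, which we do not consider.

We keep two ideas from \cite{Lu18}: the induction on $n$, and the lifting of a logarithmic form by perturbing one equation. However, we never move a class away from the closed point which supports it. The exponential of a form
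\begin{equation}\label{logform}
\frac{c}{f^m}\,\dlog u_2\wedge\dots\wedge\dlog u_d
\end{equation}
is the symbol $\{1+\pi^{n-1}c/f^m,u_2,\dots,u_d\}$, and this symbol makes sense on $X$ however large $m$ is. So there is no need to lower the order of the poles. We \emph{raise} it along $f=0$, and in exchange the other poles become logarithmic, thanks to the congruence (Key lemma~\ref{key})
$$f^2\,\frac{\dd b}{g}\equiv \dlog\Bigl(1+\frac{bf^2}{g}\Bigr)-b\,\dlog\Bigl(1+\frac{f^2}{g}\Bigr) \pmod{f^3}.$$

Sections~\ref{secloc} and~\ref{secexp} set up standard material, and the argument itself is in Section~\ref{secmain}. Beyond the basic properties of $\K_*$, the inputs from K-theory are the Gersten resolution on the smooth variety $X_1$ and the exponential map. Both are also inputs of \cite{Lu18}.

\begin{remark}
For first order deformations in characteristic $0$, the idea that the local cohomology of absolute $(d-1)$-forms consists of tangent vectors to zero-cycles is due to Green and Griffiths \cite{GG05}; see also \cite{Ya16}. The congruence above may be read as an explicit version of this idea which is valid in every characteristic.
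\end{remark}

\section{Local cohomology and generators}\label{secloc}

In this section we write down generators for the two cohomology groups which occur in the induction. For cohomology with supports we refer to \cite[Ch.~IV]{Ha66}. We abbreviate $H^i_{Y\cap V}(V,\F)$ to $H^i_Y(V,\F)$.

\begin{definition}
A \emph{frame} on a topological space $T$ is a tuple $(U;U_1,\dots,U_d)$ of open subsets with $U_i\subset U$. Its \emph{centre} is $Z=U\setminus(U_1\cup\dots\cup U_d)$. If $x\in X_1$ is a closed point, a \emph{frame at $x$} is a frame on $X$ with $Z\cap X_1=\{x\}$. By intersection it induces a frame on $X_1$ with centre $\{x\}$.
\end{definition}

Given a frame, put $Y_i=U\setminus(U_1\cup\dots\cup U_i)$ and $V_i=U\cap U_{i+1}\cap\dots\cap U_d$ for $0\leq i\leq d$. For an abelian sheaf $\F$ on $T$ and $1\leq i\leq d$ we have the localisation sequence
\begin{equation}\label{locseq}
H^{i-1}_{Y_{i-1}}(V_i,\F)\to H^{i-1}_{Y_{i-1}}(V_{i-1},\F)\xrightarrow{\partial_i} H^i_{Y_i}(V_i,\F)\to H^i_{Y_{i-1}}(V_i,\F).
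\end{equation}
The boundary maps compose to
$$\delta=\partial_d\circ\dots\circ\partial_1\colon \F(U_1\cap\dots\cap U_d)\to H^d_Z(U,\F).$$
If $Z$ is closed in $T$, then $H^d_Z(U,\F)=H^d_Z(T,\F)$ by excision. In that case we write $[s]\in H^d(T,\F)$ for the image of $\delta(s)$.

\begin{lemma}\label{rules}
Consider a frame whose centre is closed in $T$.
\begin{enumerate}
\item The class $[s]$ is additive in $s$, and is compatible with maps of sheaves and with restriction to a closed subspace of $T$. It does not change if $U$ and the $U_i$ are shrunk without changing the centre.
\item If $s$ extends to $U\cap U_2\cap\dots\cap U_d$, then $[s]=0$.
\item If $U$ is a noetherian affine scheme, $U_i=D(f_i)$ and $\F$ is quasi-coherent, then $\delta$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the functoriality of \eqref{locseq}, and (2) is its exactness for $i=1$. In (3), the scheme $V_i$ is affine and $Y_{i-1}$ is defined by $i-1$ equations. Hence the last group in \eqref{locseq} is zero and every $\partial_i$ is surjective.
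\end{proof}

\begin{lemma}\label{generators}
\leavevmode
\begin{enumerate}
\item The group $H^d(X_1,\K_{d,X_1})$ is generated by the classes $[\{f_1,\dots,f_d\}]$, where $(\Spec R;D(f_1),\dots,D(f_d))$ is a frame at a closed point of $X_1$.
\item For $d\geq 1$, the group $H^d(X_1,\Omega^{d-1}_{X_n})$ is generated by the classes of the forms
\begin{equation}\label{omega}
\omega=\frac{a}{f}\cdot\frac{\dd b_2}{g_2}\wedge\dots\wedge\frac{\dd b_d}{g_d},
\end{equation}
where $(\Spec R;D(f),D(g_2),\dots,D(g_d))$ is a frame at a closed point of $X_1$ and $a,b_i\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any abelian sheaf $\F$ on $X_1$, Grothendieck's vanishing theorem gives $H^i_y(X_1,\F)=0$ for $i>\operatorname{codim}(y)$. By the coniveau spectral sequence, $H^d(X_1,\F)$ is therefore generated by the images of the groups $H^d_x(X_1,\F)$ with $x$ closed.

Fix such a point $x$. Lift a regular system of parameters of $\O_{X_1,x}$ to functions $f_1,\dots,f_d$ on an affine neighbourhood $U=\Spec R$ of $x$ in $X$. After shrinking $U$, the schemes $W_i=\Spec R/(\pi,f_1,\dots,f_i)$ are regular and irreducible, and $W_d=\{x\}$. In particular the $D(f_i)$ form a frame at $x$.

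(1) The Gersten complex is a flasque resolution of $\K_{d,X_1}$, because $X_1$ is smooth over a field (\cite{Ke09}, \cite[Prop.~10(8)]{Ke10}). It identifies the target of $\partial_i$ with a subgroup of $K^M_{d-i}(k(W_i))$, the map $\partial_i$ with the tame symbol up to sign, and $H^d_x(X_1,\K_{d,X_1})$ with $\Z$. Thus $\partial_i\{f_i,\dots,f_d\}=\pm\{f_{i+1},\dots,f_d\}$, and $\delta\{f_1,\dots,f_d\}=\pm1$ is a generator.

(2) The sheaf $\Omega^{d-1}_{X_n}$ is quasi-coherent. Its sections over $D(f_1\cdots f_d)$ are sums of forms $a\,\dd b_2\wedge\dots\wedge\dd b_d/(f_1\cdots f_d)^N$ with $a,b_i\in R$ and $N\geq1$. Apply Lemma~\ref{rules}(3) and put $f=f_1^N$ and $g_i=f_i^N$.
\end{proof}

\section{The exponential map}\label{secexp}

For $k[[\pi]]$ and $W(k)$, the exponential map used in \cite{Lu18} is that of Bloch, Esnault and Kerz (\cite[Sec.~2]{BEK14a}, \cite[Sec.~12]{BEK14b}). We derive the little that we need, for all $A$ at once, from the following two facts. Here $K^M_*(B)$ is the tensor algebra on $B^\times$ modulo the Steinberg relations, and $\hat K^M_*(B)$ is its improved version, which gives the stalks of $\K_*$.

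\begin{itemize}
\item[(a)] Let $B$ be a local ring with maximal ideal $\mathfrak m$. By construction $\hat K^M_*(B)$ is a subring of $K^M_*(B(t))$, where $B(t)=B[t]_{\mathfrak mB[t]}$. It is graded commutative and generated by symbols, and it equals $K^M_*(B)$ if $B/\mathfrak m$ is infinite \cite[Prop.~10, Thm.~13]{Ke10}.
\item[(b)] Let $C$ be a local ring with infinite residue field and $2\in C^\times$. Then there is a homomorphism $\Omega^{d-1}_C\to K^M_d(C[e]/(e^2))$ with
$$a\dlog u_2\wedge\dots\wedge\dlog u_d\mapsto\{1+ea,u_2,\dots,u_d\}.$$
This is part of the computation of the tangent space to Milnor K-theory, which goes back to van der Kallen and Bloch; see \cite[Ex.~2.8, Thm.~2.9]{GO15}.
\end{itemize}

\begin{lemma}\label{exp}
Let $d\geq1$ and $n\geq2$. The rule
$$a\dlog u_2\wedge\dots\wedge\dlog u_d\mapsto\{1+\pi^{n-1}a,u_2,\dots,u_d\}$$
defines a map of sheaves $\exp\colon\Omega^{d-1}_{X_n}\to\K_{d,X_n}$, and the sequence
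$$H^d(X_1,\Omega^{d-1}_{X_n})\xrightarrow{\exp}H^d(X_1,\K_{d,X_n})\to H^d(X_1,\K_{d,X_{n-1}})$$
is exact.
\end{lemma}

\begin{proof}
Let $B$ be a local ring of $X_n$. For every $b\in B$, either $b$ or $1+b$ is a unit, so the forms in the statement generate $\Omega^{d-1}_B$. By (a), it may be checked in $K^M_d(B(t))$ that the rule respects the relations among these forms. There it follows from (b) on substituting $e\mapsto\pi^{n-1}$, an element of square zero. So $\exp$ is well defined.

The map $\K_{d,X_n}\to\K_{d,X_{n-1}}$ is surjective by (a), and its kernel $\G$ contains the image of $\exp$. Since units and Steinberg relations lift, the kernel of $K^M_d(B)\to K^M_d(B/\pi^{n-1})$ is generated by symbols with an entry in $1+\pi^{n-1}B$. By (a), the map $\exp\colon\Omega^{d-1}_{X_n}\to\G$ is therefore surjective at all points with infinite residue field, in particular at all non-closed points. Its cokernel is thus a direct sum of skyscraper sheaves and has no $H^d$. As $H^d(X_1,-)$ is right exact, $H^d(X_1,\Omega^{d-1}_{X_n})$ surjects onto $H^d(X_1,\G)$, which proves the exactness.
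\end{proof}

\section{Main theorem}\label{secmain}

Let $A$ and $X$ be as in the introduction. We say that a class in $H^d(X_1,\K_{d,X_n})$ \emph{lifts} if it is the restriction of a class in $H^d(X,\K_{d,X})$.

\begin{proposition}\label{surj}
For all $n\geq1$, every class in $H^d(X_1,\K_{d,X_n})$ lifts.
\end{proposition}

The proof needs two lemmas. The first is a cohomological form of the usual way of lifting a closed point to a one-cycle. It is the only place where we use that $A$ is henselian.

\begin{lemma}\label{lift}
Let $(U;U_1,\dots,U_d)$ be a frame at a closed point $x\in X_1$ and let $u_i\in\O_X(U_i)^\times$. Then the class $[\{u_1,\dots,u_d\}|_{X_n}]\in H^d(X_1,\K_{d,X_n})$ lifts.
\end{lemma}

\begin{proof}
The centre $Z$, with its reduced structure, is separated and of finite type over $A$, and $x$ is the only point of its special fibre. Since $A$ is henselian, $Z=Z'\amalg Z''$ with $Z'$ finite over $A$ and $Z''\cap X_1=\emptyset$ \cite[Thm.~18.5.11(c)]{EGA4}. Remove $Z''$ from $U$. This does not affect the frame induced on $X_1$. The centre is now $Z'$, which is closed in $X$ because $X$ is separated over $A$. Hence $[\{u_1,\dots,u_d\}]\in H^d(X,\K_{d,X})$ is defined, and it is the required lift by Lemma~\ref{rules}(1).
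\end{proof}

\begin{keylemma}\label{key}
Let $R$ be a commutative ring and $f,g,b\in R$. Let $S$ be obtained from $R$ by inverting $g(g+f^2)(g+bf^2)$. Then
$$\dlog\Bigl(1+\frac{bf^2}{g}\Bigr)-b\,\dlog\Bigl(1+\frac{f^2}{g}\Bigr)\equiv f^2\,\frac{\dd b}{g}\pmod{f^3\Omega^1_S}.$$
\end{keylemma}

\begin{proof}
Put $h=f^2/g$. The forms $\dd(bh)$ and $\dd h$ are divisible by $f$, and the units $1+bh$ and $1+h$ are congruent to $1$ modulo $f^2$. Modulo $f^3$, the left side is therefore $\dd(bh)-b\,\dd h=h\,\dd b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{surj}]
The case $n=1$ follows from Lemmas~\ref{generators}(1) and~\ref{lift}. This also settles $d=0$, where $\K_{0,X_n}=\Z$ does not depend on $n$.

Let $d\geq1$ and $n\geq2$. By induction on $n$ and Lemmas~\ref{exp} and~\ref{generators}(2), it suffices to lift $\exp[\omega]$ for a form $\omega$ as in \eqref{omega}. Put $U=\Spec R$. For $2\leq i\leq d$, shrink $D(g_i)$ to
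$$U_i=D\bigl(g_i(g_i+f^2)(g_i+b_if^2)\bigr).$$
The sets $U_i$ and $D(g_i)$ have the same intersection with $V(f)$. So the centre of the frame is unchanged, and by Lemma~\ref{rules}(1) so is $[\omega]$. By Key lemma~\ref{key} there are $1$-forms $\rho_i$ on $U_i$ with
$$\theta_i:=\dlog\Bigl(1+\frac{b_if^2}{g_i}\Bigr)-b_i\dlog\Bigl(1+\frac{f^2}{g_i}\Bigr)=f^2\Bigl(\frac{\dd b_i}{g_i}+f\rho_i\Bigr).$$
Put $m=2d-1$ and
$$\omega'=\frac{a}{f^m}\,\theta_2\wedge\dots\wedge\theta_d
=\frac af\Bigl(\frac{\dd b_2}{g_2}+f\rho_2\Bigr)\wedge\dots\wedge\Bigl(\frac{\dd b_d}{g_d}+f\rho_d\Bigr).$$
The second expression shows that $\omega'-\omega$ has no pole along $f=0$, i.e.\ it extends to $U\cap U_2\cap\dots\cap U_d$. Hence $[\omega]=[\omega']$ by Lemma~\ref{rules}(2). The first expression shows that $\omega'$ is a sum of forms \eqref{logform} with $c\in R$ and $u_i\in\O_X(U_i)^\times$. The exponential of such a form is the restriction to $X_n$ of
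$$\{u_1,u_2,\dots,u_d\},\qquad u_1=1+\frac{\pi^{n-1}c}{f^m}.$$
The function $u_1$ is a unit on $U_1=D\bigl(f(f^m+\pi^{n-1}c)\bigr)$, and $U_1\cap X_1=D(f)\cap X_1$. So $(U;U_1,\dots,U_d)$ induces the same frame on $X_1$ as $(U;D(f),U_2,\dots,U_d)$. By Lemma~\ref{lift}, the class of each of these symbols lifts. Hence so does their sum $\exp[\omega]$.
\end{proof}

\begin{corollary}\label{cormain}
Suppose that $X$ is projective over $A$ and that the Gersten conjecture holds for $\K_{*,X}$. Then $\res_{X_n}\colon\CH_1(X)\to H^d(X_1,\K_{d,X_n})$ is surjective for all $n$, and $\res\colon\CH_1(X)\to\prolim H^d(X_1,\K_{d,X_n})$ is an epimorphism of pro-abelian groups.
\end{corollary}

\begin{proof}
The Gersten resolution gives $\CH_1(X)=\CH^d(X)\cong H^d(X,\K_{d,X})$, and $\res_{X_n}$ is defined on $\CH_1(X)$ through this isomorphism. So the first claim is Proposition~\ref{surj}. The second follows because a levelwise surjection of inverse systems is an epimorphism of pro-abelian groups \cite[App., Prop.~4.1]{AM69}.
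\end{proof}

\section{Open problems}\label{secopen}

Let $X$ be as in Corollary~\ref{cormain}, with $A$ of mixed characteristic $(0,p)$ and $k$ perfect. Kerz, Esnault and Wittenberg \cite[Conj.~10.1]{KEW16} expect
$$\CH_1(X)/p^r\to\prolim H^d(X_1,\K_{d,X_n}/p^r)$$
to be an isomorphism. Since $H^d(X_1,-)$ is right exact, Corollary~\ref{cormain} shows that it is an epimorphism. Our argument says nothing about injectivity, because the lifts of Section~\ref{secmain} involve choices.

\begin{quest}
Are these lifts independent of the choices modulo the filtration of $\CH_1(X)$ which is defined by means of relative curves in \cite[Sec.~6]{Lu18}?
\end{quest}

\end{document}
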